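\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Informal Statement of Theorems}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Sharp bounds for the largest eigenvalue of random Laplacian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the largest eigenvalue of a random Laplacian matrix can exceed its largest diagonal entry. Suppose that the off-diagonal entries are independent, centered and bounded by $1$, and that their variances sum to $r^2\gg1$ in each row. The worst possible relative excess is then of order $\min\{1,\,1/\log n+(\log n)/r^4\}$. We also find the sharp constants at both ends of the range: the ratio is at most $2+o(1)$, the value $2$ is attained, and the ratio equals $1+(1+o(1))/(2\log n)$ when $r^2\gg\log n$. This improves the main theorem of Bandeira and settles the sparse regime left open there. The underlying inequalities hold for every variance profile.

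As applications, we prove the fourth moment conjecture of Campbell, Luh and O'Rourke on extreme Laplacian eigenvalues, under an optimal tail condition, and we show that the semidefinite relaxation for the Stochastic Block Model with two communities achieves exact recovery whenever any estimator does.
\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a Wigner matrix is a collective effect of all its entries. Once the row sums are placed on the diagonal, the largest eigenvalue is instead produced by a few unusual rows. This paper measures how accurately a single row accounts for it. The question comes from the analysis of semidefinite relaxations, where the largest eigenvalue decides whether the relaxation is tight and the largest diagonal entry decides whether the statistical problem can be solved at all.

\begin{definition}\label{def:model}
Let $n\ge3$ and $\sigma,\sigma_\infty>0$. Let $X$ be a symmetric $n\times n$ matrix with zero diagonal and independent centered entries $X_{ij}$, $i<j$, such that
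\[
|X_{ij}|\le\sigma_\infty,\qquad \sum_j\EE X_{ij}^2\le\sigma^2\quad\text{for all }i.
\]
Set $y_i=\sum_jX_{ij}$, $M=\max_iy_i$, $r=\sigma/\sigma_\infty$, and
\[
L=L_X=\diag(y)-X=\sum_{i<j}X_{ij}(e_i-e_j)(e_i-e_j)^T.
\]
We call $L$ \emph{balanced} if $\sum_j\EE X_{ij}^2=\sigma^2$ for every $i$.
\end{definition}

One always has $\lmax(L)\ge M$. Bandeira~\cite{B} proved that a balanced $L$ with $r\gtrsim(\log n)^{1/2}$ satisfies
\begin{equation}\label{eq:old}
\lmax(L)\le\bigl(1+C(\log n)^{-1/2}\bigr)M
\end{equation}
with high probability. He also obtained a weaker bound for $r\gtrsim(\log n)^{1/4+\gamma}$, and asked what happens when $1\ll r\ll(\log n)^{1/4}$.

More is known when the entries are identically distributed. The first order of $\lmax(L)$ is due to Ding and Jiang~\cite{DJ}. Campbell, Luh and O'Rourke proved that $\lmax(L)$ has Gumbel fluctuations, first for Gaussian entries~\cite{CLO1} and recently for a fixed sub-Gaussian entry distribution~\cite{CLO2}. They discovered that the centerings of $\lmax(L)$ and $M$ differ by $\sigma/\sqrt{2\log n}$, so the relative excess in that model is of order $1/\log n$. Their theorems do not cover sparse matrices or variance profiles, and we know of no earlier improvement of~\eqref{eq:old} in the generality of Definition~\ref{def:model}. We give the optimal bound for the whole range $r\gg1$.

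\begin{theorem*}[\ref{thm:main} and \ref{thm:second}]
If $L$ is balanced and $r\to\infty$, then with probability tending to one
\[
\frac{\lmax(L)}{M}\le\min\Bigl\{2+o(1),\ 1+\frac{C}{\log n}+\frac{C\log n}{r^4}\Bigr\}.
\]
Only the constant $C$ can be improved. If $r^2\gg\log n$, the ratio equals $1+\frac{1+o(1)}{2\log n}$ for every variance profile.
\end{theorem*}

In particular, the ratio tends to one for all balanced models precisely when $r\gg(\log n)^{1/4}$. Below this scale it can be $2$, and asymptotically no more.

The improvement from $(\log n)^{-1/2}$ to $(\log n)^{-1}$ brings the error down to the scale on which $M$ itself fluctuates, and this has two consequences. First, we prove the conjecture of~\cite{CLO2} that the Poisson statistics found there require only a finite fourth moment. Second, we consider the semidefinite relaxation for the Stochastic Block Model~\cite{ABH}. It is known to reach the exact recovery threshold to first order~\cite{B,HWX}, and Fei and Chen~\cite{FC} reduced the relative slack in such guarantees to $O((\log n)^{-1/2})$. We remove the slack: the relaxation succeeds under the necessary and sufficient condition of Mossel, Neeman and Sly~\cite{MNS}.

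\subsection{Notation}
We write $\ell=\log n$. The $k$-th largest eigenvalue is $\lambda_{(k)}$, and the $k$-th largest row sum is $y_{(k)}$. The spectral norm is $\|\cdot\|$, the Euclidean norm is $|\cdot|$, and $\|Z\|_u=(\EE|Z|^u)^{1/u}$ for a scalar random variable $Z$. The submatrix of $X$ with rows $I$ and columns $J$ is $X_{I,J}$. We put $x_\pm=\max\{\pm x,0\}$. The letters $c,C$ denote positive universal constants, and ``a.a.s.'' means with probability tending to one as $n\to\infty$.

\section{A simpler problem: random signs on a regular graph}

One example shows where each term in our bound comes from. Let $2d$ divide $n$, and take $n/(2d)$ disjoint copies of the complete bipartite graph $K_{d,d}$. Let $X_{ij}$ be independent uniform signs on the edges and zero elsewhere. Then $L$ is balanced, with $\sigma_\infty=1$ and $r^2=d$.

\begin{proposition}\label{prop:example}
In this model, for any sequence $d=d(n)$, a.a.s.
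\[
\lmax(L)\ge\Bigl(1+c\min\Bigl\{1,\frac1\ell+\frac{\ell}{d^2}\Bigr\}\Bigr)M.
\]
If $d^2\le\frac12\log_2n$, then a.a.s.\ $\lmax(L)=2M=2d$.
\end{proposition}

\begin{proof}
Suppose first that $d>\frac12\log_2n$, so that $\ell/d^2\le C/\ell$. Let $\Lambda=\|L\|$. Bernstein's inequality and Lemma~\ref{lem:norm} below give $\Lambda^2\le Cd\ell$ a.a.s. As in the Bhatia--Davis inequality~\cite{BD}, we use that $(\lmax I-L)(\Lambda I+L)\succeq0$. Its diagonal entry at an index with $y_i=M$ gives $(\lmax-M)(\Lambda+M)\ge d$. Hence $\lmax-M\ge d/(2\Lambda)\ge cM/\ell$.

Now let $d\le\frac12\log_2n$ and $k=\min\{d,\lfloor(\log_2n)/(2d)\rfloor\}\ge1$. In each copy fix $k$ left vertices. Call the copy \emph{good} if all $kd$ edges at these vertices are positive and its remaining signs have nonnegative sum. This has probability at least $2^{-kd-1}\ge\frac12n^{-1/2}$, so a.a.s.\ some copy is good. Then $M=d$.

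Let $v$ equal $d$ on the $k$ fixed vertices of a good copy, $-k$ on its right vertices, and $0$ elsewhere. Then $v^TLv\ge kd(d+k)^2$ and $|v|^2=kd(d+k)$, so $\lmax\ge d+k$. Both claims follow, because $k/d\ge c\min\{1,\ell/d^2\}$, $\ell/d^2\ge c/\ell$, and $\lmax\le2d$.
\end{proof}

The term $1/\ell$ comes from the interaction of the largest row with the bulk of the matrix. The term $\ell/d^2$ appears because about $\ell/d$ large rows can share the same neighbors. Our main results say that nothing worse can happen.

\section{Main results}

\begin{theorem}\label{thm:main}
Let $L$ be balanced, with $r\ge32$.
\begin{enumerate}
\item For each $A>0$ there are $C_A$ and $n_A$ such that, for $n\ge n_A$, with probability at least $1-n^{-A}$,
\[
\lmax(L)\le\Bigl(1+\frac{C_A}{\log n}+\frac{C_A\log n}{r^4}\Bigr)\max_iL_{ii}.
\]
\item If $r^2\le\log n$, then with probability at least $1-2e^{-\sqrt r}$,
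\[
\lmax(L)\le\bigl(2+Cr^{-1/2}\bigr)\max_iL_{ii}.
\]
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:example} shows that both parts are sharp. They follow from two inequalities that do not require $L$ to be balanced. The second is dimension free.

\begin{theorem}\label{thm:general}
Let $L$ be as in Definition~\ref{def:model} and $u\ge\log n$. With probability at least $1-e^{-u}$, every $T>0$ with $T\ge M$ satisfies
\[
\lmax(L)\le T+C\Bigl(\frac{\sigma^2+\sigma_\infty^2u}{T}+\frac{\sigma_\infty\sigma^2u}{T^2}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Let $L$ be as in Definition~\ref{def:model} and $s\ge1$. With probability at least $1-e^{-s}$,
\[
\lmax(L)\le2M_++C\sqrt{\sigma_\infty M_+}+Cs(\sigma+\sigma_\infty).
\]
\end{theorem}

When $r^2\gg\log n$ we identify the excess exactly. For later use we allow a perturbation away from the large rows; the main case is $R=0$.

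\begin{theorem}\label{thm:second}
Let $L$ be balanced with $r^2/\log n\to\infty$, and put $\mu=\sigma\sqrt{2\log n}$. Let $R$ be a random symmetric matrix, possibly dependent on $X$, with $\|R\|/\mu\to0$ in probability. Assume that for each fixed $\eps>0$, a.a.s.\ the $i$-th row of $R$ vanishes whenever $y_i>\eps\mu$. Then for each fixed $k$, in probability,
\[
y_{(k)}=(1+o(1))\,\mu,\qquad
\lambda_{(k)}(L+R)-y_{(k)}=(1+o(1))\frac{\sigma}{\sqrt{2\log n}}.
\]
\end{theorem}

The proofs are in Section~\ref{sec:proofs}. The argument of~\cite{B} uses $\lmax(L)\le M+\|X\|$. We instead isolate the set $H$ of rows with large sums, which interacts with its complement only at second order. The main task is then to bound $\|X_{H,H}\|$, although $H$ depends on $X$. We do this by a variant of decoupling by random selectors (see~\cite{PG}), in which the selection bias turns out to be essentially a diagonal rescaling. Theorem~\ref{thm:two} needs a different argument: each entry is clipped at a level determined by the Chernoff exponents of its two rows. The clipped matrix is handled by a dyadic decomposition in the spirit of~\cite{LHY}. As in~\cite{B}, the basic spectral estimate is that of Bandeira and van Handel~\cite{BvH}.

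\section{Applications}

\subsection{Poisson statistics at the edge}

Let $a_n=\sqrt{2\ell}$ and $b_n=a_n-(\log\ell+\log4\pi-2)/(2a_n)$. We say that $L$ has a \emph{Poisson edge at scale $\sigma$} if, for each fixed $k$, the vector $\bigl(a_n(\lambda_{(j)}(L)/\sigma-b_n)\bigr)_{j\le k}$ converges in law to the $k$ largest points of a Poisson process of intensity $e^{-x}dx$.

\begin{corollary}\label{cor:poisson}
\begin{enumerate}
\item If $L$ is balanced and $r/\ell^{3/2}\to\infty$, then $L$ has a Poisson edge at scale $\sigma$.
\item Let $X_{ij}$, $i<j$, be independent copies of a possibly unbounded variable $\xi$ with mean $0$ and variance $1$. Then $L$ and $-L$ both have a Poisson edge at scale $\sqrt n$ if and only if
\begin{equation}\label{eq:tail}
\PP[|\xi|>x]=o(x^{-4}\log^2x)\qquad(x\to\infty).
\end{equation}
\end{enumerate}
\end{corollary}

Condition~\eqref{eq:tail} holds when $\EE\xi^4<\infty$, which is the case conjectured in~\cite{CLO2}.

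\begin{proof}
(1) Take $\sigma_\infty=1$ and $b_n'=b_n-1/a_n$. By Theorem~\ref{thm:second}, it suffices to prove the Poisson limit for the largest of the points $\zeta_i=a_n(y_i/\sigma-b_n')$. We use factorial moments, as in~\cite{CLO2}.

We recall the Cram\'er--Feller theorem~\cite{Fe}. If $Y$ is a sum of independent centered variables bounded by $1$, with variance $v^2\to\infty$, then $\PP[Y>xv]\sim1-\Phi(x)$ for $0\le x=o(v^{1/3})$, where $\Phi$ is the standard normal distribution function.

Fix $j$ distinct rows and delete the entries that they share. Their sums become independent, and each sum and each variance changes by at most $j$. Since $n(1-\Phi(b_n'+(x+o(1))/a_n))\to e^{-x}$, we obtain
\[
n^j\,\PP[\zeta_{i_1}>x_1,\dots,\zeta_{i_j}>x_j]\to e^{-x_1-\dots-x_j},
\]
uniformly in the choice of rows. The joint factorial moments of the numbers of points in disjoint intervals and half-lines $(x,\infty)$ therefore converge to those of the Poisson process.

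(2) Assume~\eqref{eq:tail}, and let $\tau=\sqrt n/\ell^2$. Let $\hat X$ have entries $X_{ij}1_{\{|X_{ij}|\le\tau\}}$, recentered. Then $L_{\hat X}$ is balanced, with $\sigma^2=n(1+O(n^{-1/2}))$ and $r\asymp\ell^2$. Let $R$ be the Laplacian formed from the entries with $|X_{ij}|>\tau$. Then
\[
\|L-L_{\hat X}-R\|=n\,|\EE\,\xi1_{\{|\xi|>\tau\}}|=o(1).
\]
Put $\pi_n=\PP[|\xi|>\tau]=O(\ell^{10}/n^2)$. Since $n^3\pi_n^2\to0$, the large entries a.a.s.\ form a matching. By~\eqref{eq:tail}, $\max|X_{ij}|/\mu\to0$ in probability, so the same holds for $\|R\|/\mu$. By Bernstein's inequality, the probability that some large entry lies in a row of $\hat X$ with sum above $\eps\mu$ is at most $n^2\pi_n\,n^{-c\eps^2}\to0$. Thus Theorem~\ref{thm:second} applies to $L_{\hat X}+R$, and the proof of (1) gives the claim for $L$. The same argument applies to $-L$.

If~\eqref{eq:tail} fails, then $n^2\,\PP[|\xi|>2\sqrt{2n\ell}]$ is bounded below along a subsequence. Along it, with probability bounded below, $\|L\|\ge\max|X_{ij}|>2\sqrt{2n\ell}$. This is incompatible with Poisson edges for both $L$ and $-L$.
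\end{proof}

\subsection{Stochastic Block Model with two communities}

Let $g\in\{\pm1\}^n$ have zero sum. Join $i$ and $j$ independently, with probability $p$ if $g_i=g_j$ and with probability $q$ otherwise. Let $A$ be the adjacency matrix and $J$ the all-ones matrix. The relaxation is
\begin{equation}\label{eq:sdp}
\max\ \mathrm{Tr}[(2A-J+I)Y]\quad\text{subject to}\quad Y\succeq0,\quad Y_{ii}=1.
\end{equation}
Let $Z=\Bin(n/2,p)-\Bin(n/2,q)$, with independent terms, and $P_n=\PP[Z\le0]$. For $q<p$, some estimator recovers $\pm g$ a.a.s.\ if and only if $nP_n\to0$ \cite[Theorem 2.5]{MNS}.

\begin{corollary}
Let $0\le q<p<\frac12$ depend arbitrarily on $n$. If $nP_n\to0$, then a.a.s.\ $gg^T$ is the unique solution of~\eqref{eq:sdp}.
\end{corollary}

\begin{proof}
Let $\tilde A=\diag(g)A\,\diag(g)$, $X=\EE\tilde A-\tilde A$ and $\nu=n(p-q)/2$. The dual certificate of \cite[Section 4.3]{B} shows that $gg^T$ is the unique solution whenever $\lmax(L_X)<\nu$. Here we may take $\sigma_\infty=1$ and $\sigma^2=np$. We have $y_i=\nu-p-h_i$, where $h_i$ is the inner degree of $i$ minus its outer degree. Adding an independent Bernoulli$(p)$ variable to $h_i$ gives a copy of $Z$, so $\PP[h_i\le x]\le2\,\PP[Z\le x]$.

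Consider testing the law of the $n$ trials that define $Z$ against the law with $p$ and $q$ exchanged. The sign of $Z$ gives a test with total error at most $2P_n$. Any test has total error at least half the squared Hellinger affinity, so
\[
P_n\ge\tfrac14\bigl(\sqrt{pq}+\sqrt{(1-p)(1-q)}\bigr)^{2n}\ge\tfrac14e^{-4n(p-q)^2/p}.
\]
For large $n$ it follows that $n(p-q)^2/p\ge\ell/4$, and hence $\nu\ge\ell/8$.

Let $k=C_1p/(p-q)$, so that $k=O(\nu/\ell)$. In Theorem~\ref{thm:general} with $u=\ell$ and $T=\nu-k$, the error term is at most $Cnp/\nu$. This is less than $k$ if $C_1$ is a large constant. It therefore suffices to have $\min_ih_i\ge k$. After passing to a subsequence, we are in one of three cases.

\emph{Case 1: $p/q=O(1)$.} Exchanging the two binomials shows that $\PP[Z=j]=\gamma^j\,\PP[Z=-j]$, where $\gamma=\frac{p(1-q)}{q(1-p)}$. Since $\log\gamma=O((p-q)/p)$, we get $\PP[Z\le k]\le(1+\gamma^k)P_n=o(1/n)$. A union bound finishes this case.

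\emph{Case 2: $q/p\to0$ and $np/\ell\to\infty$.} Bernstein's inequality gives $\min_ih_i\ge\nu/2\ge k$ a.a.s.

\emph{Case 3: $q/p\to0$ and $np=O(\ell)$.} Here we verify $\lmax(L_X)<\nu$ directly. From $P_n\ge(1-p)^{n/2}$ we get $\nu\ge(1-o(1))\ell$. A.a.s.\ all $h_i\ge1$, all outer degrees are $o(\ell)$ by the Chernoff bound, and $\|X\|=O(\sqrt\ell)$ by Lemma~\ref{lem:norm}.

Fix $\delta>0$ so small that $\PP[\Bin(n/2-3,p)\le\delta\nu]\le n^{-0.9}$ for large $n$. Let $H$ be the set of vertices of inner degree at most $\delta\nu$. The expected number of pairs in $H$ at distance at most two is at most $n^2(p+np^2)n^{-1.8}=o(1)$. So a.a.s.\ there are none, and $|H|\le\sqrt n$.

Write a unit vector as $v=a+b$, with $a$ supported on $H$ and $b$ on $H^c$. Then $|(\EE\tilde A)a|=o(1)$, $a^T\tilde Aa=0$ and $|\tilde Aa|^2=\sum_i\deg(i)a_i^2$. As $\nu I-L_X=\diag(h_i+p)+X$, we obtain
\begin{align*}
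v^T(\nu I-L_X)v&\ge\sum_ih_ia_i^2-2|\tilde Aa||b|+\frac{\delta\nu}2|b|^2-o(1)\\
&\ge\sum_i\Bigl(h_i-\frac{4\deg(i)}{\delta\nu}\Bigr)a_i^2+\frac{\delta\nu}4|b|^2-o(1).
\end{align*}
This is positive, because $\deg(i)=h_i+o(\ell)$ and $h_i\ge1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By scaling we assume $\sigma_\infty=1$. We often use Markov's inequality in the form $\PP[|Z|>e^a\|Z\|_u]\le e^{-au}$, and the bound $\|\max_{i\le n}|Z_i|\|_u\le e\max_i\|Z_i\|_u$ for $u\ge\ell$.

\subsection{Two preliminary estimates}

The first is a form of the Bandeira--van Handel bound that depends only on the size of a vertex cover.

\begin{lemma}\label{lem:norm}
Let $Y$ be symmetric with zero diagonal and independent centered entries. Suppose that $|Y_{ij}|\le\tau$, that $\sum_j\EE Y_{ij}^2\le v$ for all $i$, and that $Y_{ij}=0$ unless $i$ or $j$ lies in a given nonempty set $V$. Then for $u\ge\max\{1,\log|V|\}$,
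\[
\bigl\|\,\|Y\|\,\bigr\|_u\le C(\sqrt v+\tau\sqrt u).
\]
\end{lemma}

\begin{proof}
Assigning each entry to an endpoint in $V$, write $Y=Z+Z^T$, where $Z$ has independent entries and vanishes outside the rows $V$. The norm is a convex $1$-Lipschitz function of the entries, so Talagrand's inequality (see~\cite{BLM}) gives $\|\,\|Z\|\,\|_u\le\EE\|Z\|+C\tau\sqrt u$.

By \cite[Theorem 3.1]{BvH}, a $k\times n$ matrix $(b_{ij}g_{ij})$ with independent standard Gaussians $g_{ij}$ has expected norm at most $C(\rho+\max|b_{ij}|\sqrt{\log\min\{k,n\}})$. Here $\rho$ is the largest Euclidean norm of a row or column of $(b_{ij})$. Gaussian symmetrization and conditioning on $Z$ therefore give $\EE\|Z\|\le C(\EE\rho+\tau\sqrt u)$, where $\rho$ now refers to $Z$.

If $z$ is a row or column of $Z$ and $w=\EE|z|^2\le v$, then by convexity
\[
\EE e^{|z|^2/\tau^2}-1\le e^{2w/\tau^2}-1\le(w/v)\,e^{2v/\tau^2}.
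\]
The numbers $w$ sum to at most $2|V|v$. Hence $\EE e^{\rho^2/\tau^2}\le3|V|e^{2v/\tau^2}$, and Jensen's inequality gives $\EE\rho^2\le2v+\tau^2\log(3|V|)$.
\end{proof}

The second estimate says that $M$ nearly reaches the level predicted by the Chernoff bound. For $\theta,t\ge0$ put
\[
\psi_i(\theta)=\log\EE e^{\theta y_i},\qquad\psi_i^*(t)=\sup_{\theta\ge0}\,(\theta t-\psi_i(\theta)),\qquad w(t)=\sqrt{2(\sigma^2+t)}.
\]
The function $\psi_i(\theta)/\theta$ is nondecreasing. We also have
\begin{equation}\label{eq:psi}
\psi_i''\le\sigma^2+\psi_i',\qquad\psi_i'(\theta)\le2\theta\sigma^2\ \ (\theta\le1),\qquad\psi_i(\theta)\ge\frac18\sum_j\EE\min\{\theta^2X_{ij}^2,4\}.
\end{equation}
These are checked one entry at a time, using $\EE e^{\theta X_{ij}}\ge1$. The first follows from $x^2(e^{\theta x}-1)\le x(e^{\theta x}-1)$ for $|x|\le1$. The second follows from $x(e^{\theta x}-1)\le2\theta x^2$. For the third, use $\log(1+x)\ge x/2$ on $[0,1]$ and
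\[
\phi(x):=e^x-1-x\ge\tfrac14\min\{x^2,4\}.
\]

\begin{lemma}\label{lem:diag}
For every $t\ge0$ and nonempty $I\subset[n]$,
\[
\PP\Bigl[\max_{i\in I}y_i\le t-2w(t)\Bigr]\le\exp\Bigl(-\frac14\sum_{i\in I}e^{-\psi_i^*(t)}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $w=w(t)$. We claim that $\PP[y_i>t-2w]\ge\frac12e^{-\psi_i^*(t)}$. For $t<w$ this follows from Chebyshev's inequality. It is trivial if $t$ exceeds the essential supremum of $y_i$, since then $\psi_i^*(t)=\infty$.

Otherwise we use Cram\'er's tilting. Choose $\theta\ge0$ with $\psi_i'(\theta)=t-w$. Under the measure with density $e^{\theta y_i-\psi_i(\theta)}$, the variable $y_i$ has mean $t-w$ and, by~\eqref{eq:psi}, variance at most $w^2/2$. So it lies in $(t-2w,t)$ with tilted probability at least $\frac12$. Undoing the tilt gives $\PP[y_i>t-2w]\ge\frac12e^{\psi_i(\theta)-\theta t}$, which proves the claim.

Finner's inequality~\cite{Fi} states that $\EE\prod_iF_i\le\prod_i\|F_i\|_2$ for nonnegative functions of independent variables, provided each variable enters at most two of the $F_i$. Apply it to the indicators of $\{y_i\le t-2w\}$.
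\end{proof}

\begin{lemma}\label{lem:balanced}
Let $L$ be balanced. If $\sigma\ge32$ and $\sqrt\ell\ge32$, then $M\ge\frac18\min\{\sigma^2,\sigma\sqrt\ell\}$ with probability at least $1-\exp(-n^{7/8}/4)$. If $\sigma^2/\ell\to\infty$, then $y_{(k)}/\mu\to1$ in probability for each fixed $k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:psi}, $\psi_i(\theta)\ge\theta^2\sigma^2/8$ for $\theta\le2$, and hence $\psi_i(\theta)\ge\theta\sigma^2/4$ for $\theta\ge2$. For $t=\frac14\min\{\sigma^2,\sigma\sqrt\ell\}$ this gives $\psi_i^*(t)\le2t^2/\sigma^2\le\ell/8$. Also $2w(t)\le4\sigma\le t/2$. Lemma~\ref{lem:diag} gives the first claim.

If $\sigma^2/\ell\to\infty$, then $\psi_i(\theta)=(1+o(1))\theta^2\sigma^2/2$ uniformly for $\theta\le2\mu/\sigma^2=o(1)$. For $t=(1-\eps)\mu$ it follows that $\psi_i^*(t)\le(1+o(1))(1-\eps)^2\ell$, while $w(t)=o(\mu)$. Apply Lemma~\ref{lem:diag} to $k$ disjoint sets of $\lfloor n/k\rfloor$ rows to get the lower bound. The upper bound follows from Bernstein's inequality and a union bound.
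\end{proof}

\subsection{The rows with large sums}

For $t\ge1$ define
\[
H=\{i:y_i>2t\},\qquad\theta=\frac{t}{4(\sigma^2+t)},\qquad m=\frac{\theta t}{2},\qquad f(x)=\min\{1,e^{\theta(x-t)}\}.
\]
The next lemma shows that $H$ behaves like a random set of density at most $e^{-m}$.

\begin{lemma}\label{lem:sparse}
Let $a_1,\dots,a_n\in[0,b]$ be independent of each other and of $X$, with $\sum_j\EE a_j\le\alpha$. Then for $u\ge1$,
\[
\Bigl\|\sum_ja_jf(y_j)\Bigr\|_u\le\frac2m\bigl(\alpha e^{-m/2}+bu\bigr).
\]
\end{lemma}

\begin{proof}
For $S\subset[n]$ we have $\sum_{j\in S}y_j=\sum_{i<j}c_{ij}X_{ij}$, where $c_{ij}\in\{0,1,2\}$ and $\sum c_{ij}^2\EE X_{ij}^2\le2|S|\sigma^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\EE\prod_{j\in S}f(y_j)\le e^{(2\theta^2\sigma^2-\theta t)|S|}\le e^{-m|S|}.
\]
Let $Z=\sum_ja_jf(y_j)$. Using convexity and then expanding the product,
\[
\EE e^{mZ/(2b)}\le\EE\prod_j\bigl(1+e^{m/2}a_jf(y_j)/b\bigr)\le\exp(\alpha e^{-m/2}/b).
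\]
Thus $mZ/(2b)-\alpha e^{-m/2}/b$ is stochastically dominated by a standard exponential variable, whose $u$-norm is at most $u$.
\end{proof}

Fix $i$ and replace the $i$-th row and column of $X$ by zero. In the new matrix, every $j\in H\setminus\{i\}$ has row sum above $t$. Applying Lemma~\ref{lem:sparse} to that matrix, with $a_j=X_{ij}^2$, gives
\begin{equation}\label{eq:squares}
\Bigl\|\max_i\sum_{j\in H}X_{ij}^2\Bigr\|_u\le\frac{2e}m\bigl(\sigma^2e^{-m/2}+u\bigr)\qquad(u\ge\ell).
\end{equation}

We come to the central estimate.

\begin{proposition}\label{prop:HH}
If $m\ge1$ and $u\ge\ell$, then $\bigl\|\,\|X_{H,H}\|\,\bigr\|_u\le C(\sigma+u)/m$.
\end{proposition}

\begin{proof}
\emph{Step 1: decoupling.} Let $\delta_{ij}=\delta_{ji}$ be independent fair $\{0,1\}$ variables, independent of $X$. Let $\EE_\delta$ denote expectation over them only. Put
\[
X'_{ij}=(1-\delta_{ij})X_{ij},\qquad X''_{ij}=\delta_{ij}X_{ij},\qquad z_i=\sum_jX'_{ij},\qquad f_i=f(z_i),
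\]
and let $F=\diag(f_i)$ and $Y=FX''F$. Define $q_i=\EE_\delta f_i$ and $q_{ij}=\EE_\delta[f_i\mid\delta_{ij}=1]$.

Given $X$, the variables $z_i$ and $y_i-z_i$ have the same law. So $z_i\ge y_i/2$ with probability at least $\frac12$, and $q_i\ge\frac12$ for $i\in H$. Since $\log f$ is $\theta$-Lipschitz, $|\log(q_{ij}/q_i)|\le\theta|X_{ij}|$. Given $X$ and $\delta_{ij}=1$, the variables $f_i$ and $f_j$ depend on disjoint sets of selectors. Therefore $\EE_\delta Y_{ij}=\frac12X_{ij}q_{ij}q_{ji}$, and
\[
\Bigl|X_{ij}-\frac{2\,\EE_\delta Y_{ij}}{q_iq_j}\Bigr|\le|X_{ij}|\bigl(e^{2\theta|X_{ij}|}-1\bigr)\le4\theta X_{ij}^2.
\]
The norm of a symmetric matrix is at most its largest absolute row sum. Hence
\[
\|X_{H,H}\|\le8\,\EE_\delta\|Y\|+4\theta\max_i\sum_{j\in H}X_{ij}^2.
\]
Since $\theta\le\frac14$ and $\theta\sigma\le\sqrt m$, \eqref{eq:squares} bounds the $u$-norm of the last term by $C(\sigma+u)/m$. By Jensen's inequality, it remains to prove the same bound for $\|\,\|Y\|\,\|_u$ with $\delta$ fixed.

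\emph{Step 2: the decoupled matrix.} For fixed $\delta$, the matrices $X'$ and $X''$ are independent and satisfy Definition~\ref{def:model}. Let $\tau=1$ if $m\le\sqrt u$, and $\tau=\sigma e^{-m/4}$ otherwise. In both cases $\tau\sqrt u\le C(\sigma+u)/m$. Write $X''=U+B$, where $U_{ij}$ and $B_{ij}$ are the centered versions of $X''_{ij}1_{\{|X''_{ij}|\le\tau\}}$ and $X''_{ij}1_{\{|X''_{ij}|>\tau\}}$.

Given $X'$, the matrix $FUF$ has independent centered entries bounded by $2\tau$. Its row variances are at most $v=\max_i\sum_jf_j\EE U_{ij}^2$. Lemma~\ref{lem:sparse} for $X'$, with $a_j=\EE U_{ij}^2\le\tau^2$, gives $\|v\|_u\le C(\sigma^2e^{-m/2}+\tau^2u)$. By Lemma~\ref{lem:norm},
\[
\bigl\|\,\|FUF\|\,\bigr\|_u\le C(\sigma e^{-m/4}+\tau\sqrt u)\le C(\sigma+u)/m.
\]
If $m\le\sqrt u$, then $B=0$. Otherwise we use $\|FBF\|\le\max_i\sum_j|B_{ij}|f_j$. Here $|B_{ij}|\le2$ and $\sum_j\EE|B_{ij}|\le2\sigma^2/\tau$. Lemma~\ref{lem:sparse} with $a_j=|B_{ij}|$ gives $\|\,\|FBF\|\,\|_u\le C(\sigma e^{-m/4}+u)/m$.
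\end{proof}

We will combine this with the following inequality for symmetric block matrices, valid for any $\Delta>0$:
\begin{equation}\label{eq:block}
\begin{pmatrix}P&G^T\\G&Q\end{pmatrix}\preceq\begin{pmatrix}P+\Delta^{-1}\|G\|^2I&0\\0&Q+\Delta I\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\rho=C_1(\sigma+\sqrt u)$, with $C_1\ge16$ so large that $\PP[\|X\|>\rho]\le e^{-3u}$ by Lemma~\ref{lem:norm}. For $t\ge\rho$ we have $m\ge1$ and
\[
\frac{\sigma+u}m=\frac{8(\sigma+u)(\sigma^2+t)}{t^2}\le C\Bigl(\frac{\sigma^2+u}t+\frac{\sigma^2u}{t^2}\Bigr).
\]
The set $H$ is empty for $t\ge n$. By Proposition~\ref{prop:HH} and a union bound, the following holds with probability at least $1-(n+1)e^{-3u}\ge1-e^{-u}$: we have $\|X\|\le\rho$, and $\|X_{H,H}\|\le C(\sigma+u)/m$ for all $t\in\{\rho,2\rho,4\rho,\dots\}$.

On this event, if $T\le8\rho$ then $\lmax(L)\le T+\rho\le T+8\rho^2/T$. Otherwise choose such a $t$ in $(T/8,T/4]$. Then $L_{H^c,H^c}\preceq(2t+\rho)I\preceq\frac58TI$. Inequality~\eqref{eq:block} with $\Delta=T/4$ yields $\lmax(L)\le T+\|X_{H,H}\|+4\rho^2/T$, which is the claimed bound.
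\end{proof}

\subsection{The factor two}

The next lemma clips a variable so that the clipped part stays centered and the remainder costs nothing in the Chernoff bound.

\begin{lemma}\label{lem:clip}
Let $\xi$ be bounded and centered, and let $\tau>0$. There are functions $S,W$ of $\xi$ such that $\EE S=0$, $|S|\le\min\{|\xi|,\tau\}$, $S+2(\xi-S)_+\le2W$, and
\[
\EE e^{\theta W}\le\EE e^{\theta\xi}\qquad\text{for all }\theta\ge2/\tau.
\]
\end{lemma}

\begin{proof}
Since $\EE\xi_+=\EE\xi_-$, by continuity there are $a,b\in[0,\tau]$ with $\max\{a,b\}=\tau$ and $\EE(\xi-b)_+=\EE(\xi+a)_-=:\beta$. Let $S=\max\{-a,\min\{\xi,b\}\}$ and $W=S/2+(\xi-b)_+$. The first three properties are immediate, and $\EE W=\beta$.

The last property is equivalent to $\EE[\phi(\theta\xi)-\phi(\theta W)]\ge\theta\beta$. The integrand is nonnegative, because $W$ lies between $0$ and $\xi$. If $a=\tau$, then on $\{\xi<-\tau\}$ we have $W=-\tau/2$, and the integrand is at least
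\[
\theta|\xi|-\theta\tau/2-1\ge\theta(|\xi|-\tau).
\]
If $b=\tau$, then on $\{\xi>\tau\}$ we have $W=\xi-\tau/2$, and the integrand is at least
\[
(\theta\tau/2)\,\phi'(\theta W)\ge\theta W\ge\theta(\xi-\tau).
\]
In either case, taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $N(t)=\sum_ie^{-\psi_i^*(t)}$. This function is nonincreasing and upper semicontinuous, and it vanishes for $t>n$. Let $t_0$ be the largest $t\ge0$ with $N(t)\ge8s$, or $0$ if there is none. By Lemma~\ref{lem:diag}, with probability at least $1-e^{-2s}$ we have $t_0\le M_++2w(t_0)$, and hence
\begin{equation}\label{eq:t0}
t_0\le M_++C(\sqrt{M_+}+\sigma+1).
\end{equation}

Put $t=t_0+\sigma+1$ and $\theta_*=t/w(t)^2$, so that $2\le1/\theta_*\le2(\sigma+1)$. By~\eqref{eq:psi}, $\psi_i'\le t$ on $[0,\theta_*]$. The supremum defining $\psi_i^*(t)$ may therefore be restricted to $\theta\ge\theta_*$. As $N(t)<8s$, we can choose $\theta_i\ge\theta_*$ such that
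\begin{equation}\label{eq:budget}
\psi_i(\theta_i)\le\theta_it,\qquad\sum_ie^{\psi_i(\theta_i)-\theta_it}\le8s.
\end{equation}
Apply Lemma~\ref{lem:clip} to each $X_{ij}$ with $\tau=2/\min\{\theta_i,\theta_j\}$, to obtain symmetric matrices $S$ and $W$ with zero diagonal. Apply the inequality $x(e_i-e_j)(e_i-e_j)^T\preceq2x_+(e_ie_i^T+e_je_j^T)$ to the terms of $L_{X-S}$ in $L=L_S+L_{X-S}$. This gives
\[
L\preceq2\,\diag\Bigl(\sum_jW_{ij}\Bigr)-S.
\]
Lemma~\ref{lem:clip} also gives $\EE\exp(\theta_i\sum_jW_{ij})\le e^{\psi_i(\theta_i)}$. By~\eqref{eq:budget}, all row sums of $W$ are at most $t+6s/\theta_*$, except with probability $8se^{-6s}$.

It remains to bound $\|S\|$. For $k\ge0$ let $\eta_k=2^k\theta_*$ and $V_k=\{i:\eta_k\le\theta_i<2\eta_k\}$. Since $\psi_i\ge0$, \eqref{eq:budget} gives $|V_k|\le8se^{2\eta_kt}$. Write $S=\sum_kS^{(k)}$, where $S^{(k)}$ keeps the entries with $\eta_k\le\min\{\theta_i,\theta_j\}<2\eta_k$. These entries are bounded by $2/\eta_k$, and each has an endpoint in $V_k$. Every nonzero row $i$ of $S^{(k)}$ has $\theta_i\ge\eta_k$, so by~\eqref{eq:psi} and~\eqref{eq:budget} its variance is at most
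\[
\sum_j\EE\min\{X_{ij}^2,4/\eta_k^2\}\le8\psi_i(\eta_k)/\eta_k^2\le8t/\eta_k.
\]
Lemma~\ref{lem:norm} with $u=2\eta_kt+4s+k$ now gives
\[
\|S^{(k)}\|\le C\bigl(\sqrt{t/\eta_k}+\sqrt{s+k}/\eta_k\bigr),
\]
except with probability $e^{-4s-k}$. Summing over $k$, we get $\|S\|\le C(w(t)+\sqrt s/\theta_*)$.

Altogether $\lmax(L)\le2t_0+C\sqrt{t_0}+Cs(\sigma+1)$, and~\eqref{eq:t0} gives the stated bound. The total failure probability is at most $e^{-2s}+8se^{-6s}+2e^{-4s}\le e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:balanced} we may assume $M\ge\frac18\min\{\sigma^2,\sigma\sqrt\ell\}$. For (1), apply Theorem~\ref{thm:general} with $T=M$ and $u=(A+1)\ell$. Up to a constant depending on $A$, the relative error is $(\sigma^2+\ell)/M^2+\sigma^2\ell/M^3$. This is $O(1/\ell)$ if $\sigma^2\ge\ell$, and $O(\ell/\sigma^4)$ otherwise. For (2), apply Theorem~\ref{thm:two} with $s=\sqrt\sigma$ and use $M\ge\sigma^2/8$.
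\end{proof}

\subsection{The second order term}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The claim about $y_{(k)}$ is in Lemma~\ref{lem:balanced}. Let $\kappa=\sigma^2/\mu=\sigma/\sqrt{2\ell}$, which tends to infinity. Fix a small $\eps>0$ and take $t=\eps\mu/2$. Then $H=\{i:y_i>\eps\mu\}$ and $m\sim\eps^2\ell/16$. All estimates below hold a.a.s.

Lemma~\ref{lem:norm} and Bernstein's inequality give $\|X\|=O(\sigma)$, $\max_i|y_i|\le2\mu$, and $\sum_jX_{ij}^2=(1+o(1))\sigma^2$ uniformly in $i$. Proposition~\ref{prop:HH}, and~\eqref{eq:squares} applied to $\pm X$, give
\begin{equation}\label{eq:small}
\|X_{H,H}\|=O(1+\sigma/\ell)=o(\kappa),\qquad\max_i\sum_{j:|y_j|>\eps\mu}X_{ij}^2=o(\sigma^2).
\end{equation}

\emph{Step 1: $\|X_{H,H^c}\|\le(1+2\eps)\sigma$.} For fixed $K$ there is a deterministic partition $V_1,\dots,V_K$ of $[n]$ with $\sum_{j\in V_h}\EE X_{ij}^2\le(1+o(1))\sigma^2/K$ for all $i$ and $h$. Indeed, a random partition works by Bernstein's inequality. Choose $K=K(\eps)$ large. Then $|\sum_{j\in V_h}X_{ij}|\le t$ for all $i,h$, by Bernstein's inequality, and the block diagonal part of $X$ has norm at most $\eps\sigma$, by Lemma~\ref{lem:norm}. In particular,
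\[
H\setminus V_h\subset H_h:=\Bigl\{i\notin V_h:\sum_{j\notin V_h}X_{ij}>t\Bigr\}.
\]
For $j\in V_h$ let $x_j=(X_{ij})_{i\in H_h}$. Lemma~\ref{lem:sparse}, applied to $X_{V_h^c,V_h^c}$ with $a_i=X_{ij}^2$, gives
\[
\max_j|x_j|^2\le\beta:=C_\eps(1+\sigma^2e^{-m/2})=o(\sigma^2/\ell).
\]
Given $X_{V_h^c,V_h^c}$, the vectors $x_j$ are independent. The matrix $\sum_j\EE x_jx_j^T$ is diagonal, with norm at most $\omega=(1+o(1))\sigma^2/K$.

We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}. Consider a sum of independent positive semidefinite matrices, of dimension at most $n$ and norm at most $\beta$, whose mean has norm at most $\omega$. Its norm exceeds $(1+\eps)\omega$ with probability at most $ne^{-\eps^2\omega/(3\beta)}$. Applying this to the matrices $x_jx_j^T1_{\{|x_j|^2\le\beta\}}$, we get $\|X_{H_h,V_h}\|^2\le(1+\eps)^2\sigma^2/K$. Hence
\[
\|X_{H,[n]}\|\le\eps\sigma+\Bigl(\sum_h\|X_{H_h,V_h}\|^2\Bigr)^{1/2}\le(1+2\eps)\sigma.
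\]

\emph{Step 2: the upper bound.} Let $\tilde L=L+R$. It agrees with $L$ on the rows in $H$, and $\tilde L_{H^c,H^c}\preceq(\eps+o(1))\mu I$. Apply~\eqref{eq:block} with $\Delta=(1-2\eps)\mu$. The lower block on the right has all its eigenvalues below $y_{(k)}$. By Step 1 and~\eqref{eq:small}, the upper block is at most $\diag(y_i)_{i\in H}+(1+C\eps)\kappa I$. Thus $\lambda_{(k)}(\tilde L)\le y_{(k)}+(1+C\eps)\kappa$.

\emph{Step 3: the lower bound.} Let $I_k\subset H$ index the $k$ largest row sums, and put $G=X_{H^c,I_k}$. By~\eqref{eq:small}, $G^TG$ has trace $(k+o(1))\sigma^2$. By Step 1, its norm is at most $(1+2\eps)^2\sigma^2$. So all its eigenvalues lie within $Ck\eps\sigma^2$ of $\sigma^2$.

For a unit vector $a$ supported on $I_k$, put $x=Ga$ and $v=a-x/\mu$. Since $x_j^2\le\sum_{i\in I_k}X_{ij}^2$, \eqref{eq:small} gives
\[
x^T\tilde Lx\ge-(\eps+o(1))\mu|x|^2-2\mu\sum_{j:y_j<-\eps\mu}x_j^2\ge-(\eps+o(1))\mu|x|^2.
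\]
Also $a^T\tilde La\ge y_{(k)}-o(\kappa)$ and $a^T\tilde Lx=-|x|^2$. Therefore
\[
v^T(\tilde L-y_{(k)}I)v\ge\frac{2|x|^2}\mu-(1+\eps+o(1))\frac{|x|^2}\mu-o(\kappa)\ge(1-Ck\eps)\kappa,
\]
while $|v|^2=1+o(1)$. The multiples of these vectors form a $k$-dimensional space. The Courant--Fischer formula gives $\lambda_{(k)}(\tilde L)\ge y_{(k)}+(1-Ck\eps-o(1))\kappa$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusion and future directions}

For balanced models with $r\to\infty$, the worst-case order of $\lmax(L)/M-1$ is now known throughout. Its leading constant is known for $r\ll(\log n)^{1/4}$ and for $r\gg(\log n)^{1/2}$. We have not determined the constant between these scales, where Proposition~\ref{prop:example} suggests a variational problem over small subgraphs.

All our proofs use the independence of the entries, so the question in~\cite{B} about dependent entries remains open. It would also be interesting to know whether Proposition~\ref{prop:HH} has an analogue for the dual certificates that arise with more than two communities.

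\end{document}
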